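\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A gap in the degrees of Beurling zeta functions]{A gap in the degrees of Beurling zeta functions with a functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta function of a Beurling number system whose integers are distinct and obey the Ramanujan bound cannot satisfy a functional equation of degree $1<d<3/2$. This is deduced from a gap theorem for general Dirichlet series with real frequencies, in which no Euler product and no lower bound for the spacing are assumed.
\end{abstract}

\maketitle

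\section{Introduction}

The aim of this article is to exclude a whole interval of degrees for functional equations in Beurling's theory of generalized primes.

We recall the setting \cite{beurling,diamond-zhang}. One starts from an unbounded sequence of real numbers $1<p_1\leq p_2\leq\dots$, the \emph{generalized primes}, and forms the free commutative monoid on them. Its elements, listed by size and with multiplicities, are the \emph{generalized integers} $1=n_0<n_1\leq n_2\leq\dots$. We write
\begin{equation}\label{defN}
N(x)=\sum_{n_k\leq x}1\qquad\mbox{and}\qquad\zeta(s)=\sum_{k=0}^\infty n_k^{-s}\:.
\end{equation}

Much of the theory asks how much of the arithmetic of the rational integers is encoded in the regularity of $N$. The conditions of Beurling \cite{beurling}, of Kahane \cite{kahane}, and of Schlage-Puchta and Vindas \cite{s-v} all yield the prime number theorem. They leave great freedom to the system, as the examples of Debruyne, Schlage-Puchta and Vindas \cite{d-s-v} illustrate, and so does a power saving in the remainder \cite{d-m-v}. At the far end of this scale of conditions stands a functional equation, which amounts to an exact summation formula. Hilberdink and Lapidus \cite{h-l} studied the question of when Beurling zeta functions satisfy one, and gave an equivalent analytic condition. Our concern is which functional equations can occur.

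Call a non-decreasing sequence $\{n_k\}$ of positive real numbers \emph{admissible} if, in the notation (\ref{defN}), $N(x)\sim ax$ for some $a>0$ and $(s-1)\zeta(s)$ is an entire function of finite order. Two admissible sequences, which may coincide, are \emph{dual of degree $d$} if their zeta functions satisfy
\begin{equation}\label{FE}
\zeta(s)=\chi(s)\zeta^*(1-s)\:,\qquad
\chi(s)=\omega Q^{s}\prod_{j=1}^{J}\frac{\Gamma(A_j(1-s)+\overline{B_j})}{\Gamma(A_js+B_j)}\:,
\end{equation}
where $\omega\neq0$, $Q>0$, $A_j>0$, $B_j\in\mathbb{C}$, and $d=2\sum_jA_j$. The ideal norms of a number field of degree $d$ are dual to themselves, of degree $d$.

For ordinary Dirichlet series, Kaczorowski and Perelli excluded the degrees $1<d<5/3$ in \cite{kp5} and $1<d<2$ in \cite{kp7}. Their proofs depend on the identity $e^{2\pi in}=1$, which is exactly the additive information that is absent in Beurling's theory. For real frequencies, the case $d=1$ belongs to the theory of Poisson-type formulas, begun in \cite{k-m}. Such formulas have many non-periodic solutions with unit masses \cite{k-s}, whose description \cite{a-k,o-u} rests on almost periodicity. For $d>1$ the relevant point sets have unbounded density and that tool is lost. We are not aware of an earlier result that excludes any degree $d>1$ for Beurling systems. We shall prove:

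\begin{theorem}\label{thmain}
Consider two Beurling number systems, possibly equal. Suppose that in each of them the generalized integers are pairwise distinct and satisfy the Ramanujan bound
\begin{equation}\label{ramanujan}
N(x+1)-N(x)=O(x^{\varepsilon})\qquad\mbox{for every }\varepsilon>0\:.
\end{equation}
Then their sequences of integers cannot be dual of degree $d$ with $1<d<3/2$.
\end{theorem}

Distinctness means that the generalized primes are multiplicatively independent. Nothing is assumed about how small the gaps $n_{k+1}-n_k$ may be. The Euler product serves only to show that very tight clusters are rare. Let $m_\theta(n)$ be the number of indices $j$ with $|n_j-n|\leq n^{-\theta}$, and call a sequence \emph{non-clustering} if
\begin{equation}\label{NC}
\sum_{n_k\leq x}\left(m_\theta(n_k)^3-1\right)=o(x)\qquad\mbox{for every }\theta>0\:.
\end{equation}
This allows, for instance, the local statistics of a Poisson process. The core of the article is the following result.

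\begin{theorem}\label{thgeneral}
Two non-clustering admissible sequences cannot be dual of degree $d$ with $1<d<3/2$.
\end{theorem}

In particular, for $1<d<3/2$ no series $\Theta(t)=1+2\sum_k e^{-\pi r_k^2t}$ with $\{r_k^d\}$ non-clustering satisfies $\Theta(1/t)=t^{d/2}\Theta(t)$.

The idea of the proof is geometric. Equation (\ref{FE}) says that the numbers $n_k^{1/d}$ behave like the lengths of the vectors of a lattice in ``dimension $d$''. In a true lattice, two nearly parallel vectors and their sum have lengths with $a+b\approx z$. In Sections \ref{aux} and \ref{relations} we recover many such relations from (\ref{FE}), and we show that the resulting notion of being nearly parallel is almost transitive. If the precision in $a+b\approx z$ is refined by a factor $F$, then a cone of directions splits into about $F^{(d-1)/2}$ narrower cones. For given $z$, the cones of $a$ and $b$ determine $a+b-z$ to the finer precision, so this defect takes only about $F^{d-1}$ values. Fourier analysis shows instead that it is spread over $F$ values. This contradiction is worked out in Section \ref{proofgeneral}. Theorem \ref{thmain} is deduced in Section \ref{proofmain}.

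The summation formula of Lemma \ref{lemsum} is of classical type \cite{c-n}, and its peaks correspond to the poles of the standard twist of Kaczorowski and Perelli. Recovering a geometry from spectral data by counting paths is an idea from finite geometry, as in Bruck's theorem on nets \cite{bruck,metsch}; compare also the additively non-smoothing sets of \cite{b-k}. The natural range for both theorems would be $1<d<2$. Our method does not reach $3/2\leq d<2$, for the reason given in Remark \ref{remrange}.

\subsection{Notation}\label{notation}
We use the Fourier transform $\hat f(\xi)=\int_{-\infty}^\infty e^{-i\xi x}f(x)\dd x$. Throughout, a dual pair of degree $1<d<3/2$ is given, and
\[
\eta=\frac{d-1}{2}\:,\qquad 0<\eta<\frac14\:.
\]
Stirling's formula gives $q>0$ such that, for fixed $\sigma$ and $t\to\infty$,
\begin{equation}\label{stirling}
\chi(\sigma+it)=c_\sigma t^{d(1/2-\sigma)}e^{-i\phi(t)}\left(1+O(1/t)\right),\qquad \phi(t)=t\log(qt^d)-dt\:,
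\end{equation}
with $c_\sigma\neq0$. A priori there is a further factor $|t|^{i\vartheta}$, with the same real $\vartheta$ for $t\to\pm\infty$, but $\chi(\bar s)=\overline{\chi(s)}$ forces $\vartheta=0$. By the Phragm\'en--Lindel\"of principle, both zeta functions have polynomial growth in vertical strips and are $O((1+|t|)^{d/4+\varepsilon})$ on the line $\Re s=1/2$.

The following conventions hold in Sections \ref{aux}--\ref{proofgeneral}, where both sequences are non-clustering. Let $R$ and $R^*$ be the multisets of $d$-th roots of their terms, and let $R^\pm=R\cup(-R)$. The letter $\rho$ runs over $R^*$. Fix $\alpha\in(2\eta,1/2)$. For $r\in R$ let $m(r)=m(-r)$ be the number of $r'\in R$ with $|r'-r|\leq r^{-\alpha}$, and define $m(\rho)$ likewise. By (\ref{NC}), for both multisets,
\begin{equation}\label{NCr}
\sum_{r\leq Y}m(r)^3\ll Y^d\qquad\mbox{and}\qquad\sum_{r\leq Y,\ m(r)>1}m(r)^3=o(Y^d)\:.
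\end{equation}
An element with $m=1$ is called \emph{isolated}, and $\Lambda$ is the set of isolated elements of $R^\pm$.

The variable $X$ tends to infinity, and we set
\[
Z=X^2,\qquad D=X^{1-\eta},\qquad \|x\|=Z\operatorname{dist}(x,\Lambda)\:.
\]
Note that $X^dD^2=X^3$. Distinct points of $\Lambda$ of size $O(X)$ are $\gg X^{-\alpha}$ apart, which is much more than $1/Z$. So if $x=O(X)$ and $\|x\|=O(1)$, then $x$ has a unique nearest point $[x]\in\Lambda$.

The positive parameters $\delta,\Delta,y,\lambda$ stay fixed as $X\to\infty$, and $o$-terms may depend on them. We write $f\lesssim g$ if $f\leq Cg$ for all large $X$, where $C$ is \emph{independent of these four parameters}; the threshold for $X$ may depend on them.

\section{Auxiliary lemmas}\label{aux}

We shall repeatedly use an elementary inequality. Let $H>0$, $p\in\{2,4\}$, and $|g(u)|\leq(1+|u|)^{-2}$. If at most $m_i$ of the points $x_j$ lie within distance $1/H$ of $x_i$, then
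\begin{equation}\label{bumps}
\int_{-\infty}^\infty\Big|\sum_ib_i\,g(H(x-x_i))\Big|^p\dd x\ll\frac1H\sum_i|b_i|^pm_i^{p-1}\:.
\end{equation}
To see this, group the points into intervals of length $1/H$ and apply the inequalities of Young and H\"older.

\subsection{A summation formula}
Let $\mathcal W$ be the space of smooth functions with compact support in $\R\setminus\{0\}$. For $w\in\mathcal W$, let $\mu_w$ be the measure with mass $w(r/X)$ at each $r\in R^\pm$, and put
\[
S_w(\xi)=\hat\mu_w(\xi)=\sum_{r\in R^\pm}w(r/X)e^{-i\xi r}\:.
\]
Fix $\eta'$ with $\eta<\eta'<(1+2\eta)/6$. In particular $\eta'<1/4$.

\begin{lemma}\label{lemsum}
There are $\kappa>0$ and a complex $c\neq0$ with the following property. Put $\gamma(u)=cu^\eta$ for $u>0$ and $\gamma(u)=\bar c|u|^\eta$ for $u<0$. For $w\in\mathcal W$ and $\xi\geq1/X$,
\begin{equation}\label{eqsum}
S_w(\xi)=X^{1+\eta}\sum_\rho\rho^{-\eta}\,\widehat{\gamma w}\big(X(\xi-\kappa\rho)\big)+O\left((X\xi)^{\eta'}+\frac{X^d}{X\xi}\right).
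\end{equation}
\end{lemma}

\begin{proof}
By linearity and complex conjugation we may assume that $w$ is supported in $(0,\infty)$. Put $T=X\xi$, $\varepsilon=\eta'-\eta$, and $F(r)=w(r/X)e^{-i\xi r}$, and let $\tilde F(s)=\int_0^\infty F(r)r^{s-1}\dd r$. Integration by parts shows that $\tilde F(\sigma+it)\ll X^\sigma(T+|t|)^{-A}$ for every $A$, unless $t$ is positive and $t\asymp T$. By Plancherel's theorem, $\tilde F(-\varepsilon+it)$ has $L^2$-norm $O(1)$. Mellin inversion gives
\[
S_w(\xi)=ad\,\tilde F(d)+\frac1{2\pi i}\int_{(-\varepsilon)}\tilde F(s)\zeta(s/d)\dd s\:,
\]
and the first term is $O(X^d/T)$.

Let $\kappa=dq^{-1/d}$ and $\chi_0(s)=\Gamma(1+\eta-s)(-i\kappa)^{s-1-\eta}$. Compare Stirling's formula for $\chi_0$ with (\ref{stirling}). For a suitable $c\neq0$ we obtain, on $\Re s=-\varepsilon$,
\[
\zeta(s/d)=c\chi_0(s)\sum_\rho\rho^{s-d}+E(s)\:,
\]
where $E$ has polynomial growth and $E(s)\ll(1+t)^{\eta'-1/2}$ for $t>0$. By the Cauchy--Schwarz inequality, $E$ contributes $O(T^{\eta'})$. Finally,
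\[
\frac1{2\pi i}\int_{(-\varepsilon)}\tilde F(s)\Gamma(1+\eta-s)z^{s-1-\eta}\dd s=\int_0^\infty F(r)r^\eta e^{-zr}\dd r
\]
holds for $\Re z>0$, and by dominated convergence also for $z=-i\kappa\rho$. The term with index $\rho$ is therefore $c\rho^{-\eta}\int_0^\infty F(r)r^\eta e^{i\kappa\rho r}\dd r$, as claimed.
\end{proof}

\subsection{Convolutions}
Since the dual coefficients all equal $1$, nearby peaks in (\ref{eqsum}) have the same height. A product of two such sums is thus a multiple of a sum of the same kind. This is the source of all the additive structure below.

\begin{lemma}\label{lemproduct}
\textup{(a)} For $w\in\mathcal W$ we have $\int_{|\xi|\leq yZ}|S_w(\xi)|^4\dd\xi\lesssim y^{1-2\eta}X^5$.

\textup{(b)} Let $w_1,w_2\in\mathcal W$, $W=(\gamma w_1)*(\gamma w_2)$, and $\nu=\mu_{w_1}*\mu_{w_2}$. Let $\hat k$ be smooth with compact support in $(0,\infty)$, and define $k^\flat$ by $\widehat{k^\flat}(v)=(\kappa/v)^\eta\hat k(v)$. Then
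\begin{equation}\label{eqproduct}
\int k(yZ(x-u))\dd\nu(u)=y^{-\eta}D\sum_{r\in\Lambda}\frac{W(r/X)}{\gamma(r/X)}\,k^\flat(yZ(x-r))+e(x)\:,
\end{equation}
where $\int_{-\infty}^\infty|e(x)|^2\dd x=o(X)$.
\end{lemma}

\begin{proof}
(a) Replacing $w(u)$ by $w(-u)$ if necessary, we may restrict to $\xi>0$. The trivial bound for $\xi\leq1/X$ and the error term of (\ref{eqsum}) contribute
\begin{equation}\label{accidental}
O\left(X^{4d-1}+X^{2+12\eta'}\right)=o(X^5)\:.
\end{equation}
The terms with $\kappa\rho>2yZ$ are negligible. Since $2\alpha<1$, we may apply (\ref{bumps}) to the others with $H=X$ and $m_i=m(\rho)$. By (\ref{NCr}) they contribute
\[
\lesssim X^{3+4\eta}\sum_{\kappa\rho\leq2yZ}\rho^{-4\eta}m(\rho)^3\lesssim X^{3+4\eta}(yZ)^{1-2\eta}=y^{1-2\eta}X^5\:.
\]

(b) Here constants may depend on $y$. Let $J=[y_1Z,y_2Z]$, with $y_1>0$, contain the support of $\hat k(\xi/yZ)$. For smooth compactly supported $g$, put
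\[
G_g(\xi)=X^{1+\eta}\sum_{\rho}\rho^{-\eta}\hat g\big(X(\xi-\kappa\rho)\big)\:,
\]
where the sum is over the isolated $\rho$ with $y_1Z/2\leq\kappa\rho\leq2y_2Z$. By Lemma \ref{lemsum}, (\ref{bumps}), the second part of (\ref{NCr}), and $2+6\eta'<3+2\eta$, we have
\begin{equation}\label{SG}
\int_J|S_w-G_{\gamma w}|^4=o(X^5)\:,\qquad\int_J|S_w-G_{\gamma w}|^2=o(X^{3+2\eta})=o(X^5/D^2)\:.
\end{equation}
The peaks of $G_g$ decay rapidly on the scale $1/X$, while their centers are $\gg X^{-2\alpha}$ apart. Products of different peaks are thus smaller than any power of $1/X$. Also $X^{1+\eta}\rho^{-\eta}=D(\kappa Z/\xi)^\eta$ at $\xi=\kappa\rho$. It follows that, on $J$,
\begin{equation}\label{GG}
G_{\gamma w_1}G_{\gamma w_2}=D(\kappa Z/\xi)^\eta G_W+O(1)\:,\qquad
\int_J|G_g|^2\ll\frac{X^5}{D^2}\left(\int|g|^2+o(1)\right),
\end{equation}
the last implied constant being independent of $g$.

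Given $\varepsilon>0$, take a smooth $h$ with $0\leq h\leq1$ which vanishes near $0$ and equals $1$ outside $(-\varepsilon,\varepsilon)$. Then $w_3=hW/\gamma$ belongs to $\mathcal W$, and $\int|W-\gamma w_3|^2\ll\varepsilon$. From (a), (\ref{SG}), and (\ref{GG}),
\[
\int_J\left|S_{w_1}S_{w_2}-D(\kappa Z/\xi)^\eta S_{w_3}\right|^2\dd\xi\ll(\varepsilon+o(1))X^5\:.
\]
Multiply by $(yZ)^{-1}\hat k(\xi/yZ)$ and apply Plancherel's theorem. This gives (\ref{eqproduct}) with $R^\pm$ and $w_3$ in place of $\Lambda$ and $W/\gamma$, and with $\int|e|^2\ll(\varepsilon+o(1))X$. By (\ref{bumps}) and (\ref{NCr}), discarding the non-isolated $r$ costs $o(D^2X^d/Z)=o(X)$. Replacing $w_3$ by $W/\gamma$ then costs
\[
\ll\frac{D^2}{Z}\sum_{r\in\Lambda,\ |r|\leq\varepsilon X}|r/X|^{-2\eta}\ll\varepsilon X\:.
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Additive relations among the frequencies}\label{relations}

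Fix $L\geq10$, and let $V$ be the multiset of those $r\in R^\pm$ with $X/2\leq|r|\leq LX$. Choose a non-negative $w\in\mathcal W$ with $w(u)\geq1$ for $1/2\leq|u|\leq L$. Put $\nu=\mu_w*\mu_w$ and $U(x,\delta)=[x-\delta/Z,x+\delta/Z]$. The next lemma says that when two sums of two frequencies nearly agree, their common value is usually close to a frequency.

\begin{lemma}\label{lemenergy}
Let $0<\delta\leq\Delta$.

\textup{(a)} Uniformly for $h\in\R$,
\[
\sum_{r\in V}\frac{\nu(U(r+h,\delta))^2}{m(r)}\lesssim\delta^{2\eta}X^3\:.
\]

\textup{(b)} The number of $(a,b,a',b')\in V^4$ with $Z|a+b-a'-b'|\leq\delta$ and $\|a+b\|\geq\Delta$ is $\lesssim\delta\Delta^{2\eta-1}X^3$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\varphi\geq0$ with $\varphi\geq1$ on $[-2,2]$ and $\hat\varphi$ supported in $[-1,1]$. Set
\[
f(x)=\int\varphi\left(\frac{Z(x-u)}{\delta}\right)\dd\nu(u)\:,\qquad\mbox{so that}\qquad\hat f(\xi)=\frac\delta Z\,\hat\varphi\left(\frac{\delta\xi}Z\right)S_w(\xi)^2\:.
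\]
Lemma \ref{lemproduct}(a) gives $\int f^2\lesssim\delta^{1+2\eta}X$. For $x\in U(r+h,\delta)$ we have $f(x)\geq\nu(U(r+h,\delta))$. For given $x$, the sum of $1/m(r)$ over the $r\in V$ with $x\in U(r+h,\delta)$ is at most $1$. Hence the sum in (a) is at most $(Z/\delta)\int f^2$, which proves (a).

Similarly, the number in (b) is at most
\begin{equation}\label{countf}
\frac Z\delta\int_{\|x\|\geq\Delta/2}f(x)^2\dd x\:.
\end{equation}
Split $\hat f$ by a smooth dyadic partition of unity in the variable $\Delta\xi/Z$. By Lemma \ref{lemproduct}(a), the part of $f$ with frequencies $|\xi|\leq2Z/\Delta$ has squared $L^2$-norm $\lesssim\delta^2\Delta^{2\eta-1}X$. The other parts are
\[
f_j(x)=\delta y\int k(yZ(x-u))\dd\nu(u)\:,\qquad y=2^j/\Delta\:,\quad\hat k(v)=\hat\varphi(\delta yv)\psi(v)\:,
\]
and their complex conjugates. Here $\psi$ is a fixed bump function supported in $[1/2,2]$, and $j\geq1$ runs over the finitely many values with $\delta y\leq2$. Thus $k^\flat(u)\ll(1+|u|)^{-3}$ uniformly. For $\|x\|\geq\Delta/2$ and $r\in\Lambda$ this gives
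\[
k^\flat(yZ(x-r))\ll2^{-j}(1+yZ|x-r|)^{-2}\:.
\]
Since $\sum_{r\in\Lambda}|(W/\gamma)(r/X)|^2\ll X^d$, formulas (\ref{eqproduct}) and (\ref{bumps}) yield
\[
\int_{\|x\|\geq\Delta/2}|f_j(x)|^2\dd x\lesssim(\delta y)^2y^{-2\eta}D^2\,\frac{4^{-j}X^d}{yZ}=2^{-j(1+2\eta)}\delta^2\Delta^{2\eta-1}X\:.
\]
Summing the $L^2$-norms over $j$ and inserting the result in (\ref{countf}), we obtain (b).
\end{proof}

For an interval $I$, write $V(I)=\Lambda\cap XI$. We think of two points $u,v$ as nearly parallel when $\|u-v\|$ is small. This relation is almost transitive.

\begin{lemma}\label{lempaths}
Let $\Delta\geq2\delta$. The number of triples $(u,v,u')$ of points of $V([1,L-1])$ with
\[
|u-v|,\,|u'-v|\geq X\:,\qquad\|u-v\|,\,\|u'-v\|\leq\delta\:,\qquad\|u-u'\|\geq\Delta
\]
is $\lesssim\delta\Delta^{2\eta-1}X^3$.
\end{lemma}

\begin{proof}
The quadruple $(u,-u',[u-v],-[u'-v])$ determines the triple. It is counted in Lemma \ref{lemenergy}(b), with $2\delta$ in place of $\delta$.
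\end{proof}

Next we find the typical number of neighbors of a point. Put
\[
\deg_\delta(a,J)=\#\{b\in V(J):\ \|a-b\|\leq\delta\}\:.
\]

\begin{lemma}\label{lemdegree}
Let $I,J\subset[1,L-1]$ be closed intervals of positive length, at distance at least $1$ from each other.

\textup{(a)} We have $\sum_{a\in V(I)}\deg_\delta(a,J)^2\lesssim X^d(\delta^\eta D)^2$.

\textup{(b)} For each $\varepsilon>0$ there is $c(\varepsilon)>0$, independent of $\delta$, such that for large $X$ all but at most $\varepsilon X^d$ points $a\in V(I)$ have $\deg_\delta(a,J)\geq c(\varepsilon)\delta^\eta D$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lemenergy}(a), because $\deg_\delta(a,J)\leq\nu(U(a,\delta))$.

For (b), choose $w_1,w_2\in\mathcal W$ with values in $[0,1]$ as follows. The function $w_1\neq0$ is supported in $J$. The function $w_2$ equals $1$ on $I-J$ and is supported in one of the intervals $\pm[1/2,L]$. Each $\gamma w_i$ has constant argument, so $W=(\gamma w_1)*(\gamma w_2)$ has no zero in $I$. Let $\nu'=\mu_{w_1}*\mu_{w_2}\leq\nu$.

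Apply (\ref{eqproduct}) to $\nu'$, with a fixed $k\neq0$ and with $y=M/\delta$, where the integer $M$ will be chosen below. For all but $o(X^d)$ points $a\in V(I)$, the integral of $|e|^2$ over $U(a,1/y)$ is $o(D^2/Z)$. On this interval the terms with $r\neq a$ are negligible. For such $a$, the left-hand side of (\ref{eqproduct}) therefore has modulus $\gg y^{-\eta}D$ somewhere in $U(a,1/y)$. Consequently,
\begin{equation}\label{spread}
\sum_{i\in\mathbb Z}\frac{\nu_i(a)}{(1+|i|)^2}\geq c_1y^{-\eta}D\:,\qquad\nu_i(a)=\nu'\left(\left[a+\frac i{yZ},a+\frac{i+1}{yZ}\right]\right),
\end{equation}
where $c_1>0$ does not depend on $y$.

Lemma \ref{lemenergy}(a) gives $\sum_a\nu_i(a)^2\lesssim X^d(y^{-\eta}D)^2$, uniformly in $i$. By the inequalities of Minkowski and Chebyshev, the terms with $|i|\geq M$ in (\ref{spread}) add up to less than $c_1y^{-\eta}D/2$, except for $\lesssim X^d/M^2$ points $a$. Take $M$ large in terms of $\varepsilon$. For all but $\varepsilon X^d/2$ points $a$ we then have
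\[
\nu'(U(a,\delta))\gg(\delta/M)^\eta D\:.
\]

The left-hand side is at most the number of pairs $(b,r)\in V^2$ with $b\in XJ$ and $Z|a-b-r|\leq\delta$. It remains to discard the pairs in which $b$ or $r$ is not isolated. By Lemma \ref{lemenergy}(a), (\ref{NCr}), and the Cauchy--Schwarz inequality, their total number over all $a$ is at most
\[
2\sum_{b\in V,\ m(b)>1}\nu(U(b,\delta))=o(X^dD)\:.
\]
Thus only $o(X^d)$ further points $a$ lose half of their pairs.
\end{proof}

\section{Counting directions: Proof of Theorem \ref{thgeneral}}\label{proofgeneral}

Fix an integer $k>2/(1-4\eta)$ and take $L=2k+10$. Let $\lambda$ be large, and for $0\leq j\leq k$ put
\[
I=[2,6]\:,\qquad I_j=[8+2j,9+2j]\:,\qquad\delta_j=\lambda^{-j}\:,\qquad D_j=\delta_j^\eta D\:.
\]
A \emph{$j$-neighbor} of $a\in V(I)$ is a point $u\in V(I_j)$ with $\|u-a\|\leq\delta_j$. Constants may depend on $k$, but not on $\lambda$.

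\subsection{A family of triangles}
By Lemma \ref{lemdegree}(b), there are $\gtrsim X^dD$ pairs $(a,z)\in V([4,5])\times V(I_0)$ with $\|z-a\|\leq1$. By Lemma \ref{lemdegree}(a), only $\lesssim\delta^\eta X^dD$ of them have $\|z-a\|\leq\delta$. As $\eta>0$, we can fix $c_0>0$ such that there are $\gtrsim X^dD$ triples
\begin{equation}\label{triangles}
(a,b,z)\in V(I)\times V(I)\times V(I_0)\:,\qquad c_0\leq Z|a+b-z|\leq1\:.
\end{equation}
Such a triple is determined by any two of its entries, and $z$ is a $0$-neighbor of both $a$ and $b$.

Let $M$ be a large constant. Call $u\in V(I_k)$ \emph{heavy} if $\deg_{\delta_k}(u,I)>MD_k$; no other points are heavy. Call $a\in V(I)$ \emph{good} if, for every $j$, it has at most $MD_j$ $j$-neighbors, at least $D_j/M$ of which are not heavy.

By Lemma \ref{lemdegree}(a), the upper bounds fail for $\lesssim X^d/M^2$ points $a$, and there are $\lesssim X^dD_k/M$ pairs consisting of a point and a heavy $k$-neighbor. Together with Lemma \ref{lemdegree}(b), this shows that at most $\varepsilon X^d$ points are not good, provided that $M$ is large in terms of $\varepsilon$. By Lemma \ref{lemdegree}(a) and the Cauchy--Schwarz inequality, these points occur in $\lesssim\varepsilon^{1/2}X^dD$ of the triples (\ref{triangles}). We may thus fix $M$, independently of $\lambda$, so that the set $\mathcal T$ of triples (\ref{triangles}) with $a$ and $b$ good satisfies
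\[
|\mathcal T|\gtrsim X^dD\:.
\]

\subsection{Narrow cones lie inside wide cones}
Choose $(a,b,z)\in\mathcal T$ uniformly at random and put $a_0=z$. For $1\leq j\leq k$, choose $a_j$ uniformly among the non-heavy $j$-neighbors of $a$, these choices being conditionally independent. We claim that
\begin{equation}\label{nested}
\mathbb P\left(\|a_k-z\|>\lambda^{3/2}\right)\lesssim\lambda^{2\eta-1/2}\:.
\end{equation}

A good point lies in $\lesssim D$ triples of $\mathcal T$. Hence $(a,a_j,a_{j+1})$ takes any given value with probability
\begin{equation}\label{density}
\lesssim\frac1{X^dD_jD_{j+1}}=\frac{\lambda^\eta}{\delta_j^{2\eta}X^3}\:.
\end{equation}
For $j\leq k-2$, the same bound holds for $(a_k,a_j,a_{j+1})$. Indeed, prescribing $a_k$ as well gains a factor $\lesssim1/D_k$, and there are at most $MD_k$ possibilities for $a$ because $a_k$ is not heavy.

Apply Lemma \ref{lempaths} to the triples $(a_{j+1},a,a_j)$, with $\delta=\delta_j$ and $\Delta=\lambda^{1/2}\delta_j$. By (\ref{density}), outside an event of probability $\lesssim\lambda^{2\eta-1/2}$,
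\begin{equation}\label{step1}
\|a_{j+1}-a_j\|\leq\lambda^{1/2}\delta_j\qquad(0\leq j<k)\:.
\end{equation}
Apply it next to the triples $(a_k,a_{j+1},a_j)$, with $\delta=\lambda^{1/2}\delta_j$ and $\Delta=\lambda^{3/2}\delta_j$. Outside an event of probability $\lesssim\lambda^{4\eta-1}$, we have for all $j\leq k-2$ the implication
\begin{equation}\label{step2}
\|a_k-a_{j+1}\|,\ \|a_j-a_{j+1}\|\leq\lambda^{1/2}\delta_j\quad\Longrightarrow\quad\|a_k-a_j\|\leq\lambda^{3/2}\delta_j\:.
\end{equation}
Since $\lambda^{3/2}\delta_{j+1}=\lambda^{1/2}\delta_j$, downward induction using (\ref{step1}) and (\ref{step2}) gives $\|a_k-a_j\|\leq\lambda^{3/2}\delta_j$ for $j=k-1,\dots,0$. This proves (\ref{nested}). The same estimate holds for a random non-heavy $k$-neighbor of $b$.

\subsection{The contradiction}
Let $\Omega$ be the set of quintuples $(a,b,z,u,v)$ such that $(a,b,z)\in\mathcal T$, $u$ is a $k$-neighbor of $a$, $v$ is a $k$-neighbor of $b$, and
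\[
\|u-z\|,\ \|v-z\|\leq\lambda^{3/2}\:.
\]
Since $\eta<1/4$, estimate (\ref{nested}) shows that $|\Omega|\gtrsim X^dDD_k^2$ for large $\lambda$. By Lemma \ref{lemdegree}(a), the triple $(z,u,v)$ takes $\lesssim\lambda^{3\eta}X^dD^2$ values on $\Omega$. Let $\mathcal P$ be the number of pairs $(a,b,z,u,v)$, $(a',b',z,u,v)$ of elements of $\Omega$ with the same last three entries. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
\mathcal P\gtrsim\lambda^{-3\eta}X^dD_k^4=\lambda^{-3\eta}\delta_k^{4\eta}X^3D^2\:.
\end{equation}

We now bound $\mathcal P$ from above. Put $\Delta=\delta_k^{1/2}$.

Suppose first that $\|a-a'\|\geq\Delta$. By Lemma \ref{lempaths}, there are $\lesssim\delta_k\Delta^{2\eta-1}X^3$ choices for $(a,u,a')$. There are then $\lesssim D$ choices for $z$, which determines $b$ and $b'$, and $\lesssim D_k$ choices for $v$. The total is $\lesssim\delta_k^{1/2+2\eta}X^3D^2$. The case $\|b-b'\|\geq\Delta$ is symmetric.

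Suppose finally that $\|a-a'\|$ and $\|b'-b\|$ are both less than $\Delta$. By (\ref{triangles}), the numbers $a-a'$ and $b'-b$ differ by at most $2/Z$. The separation of $\Lambda$ therefore forces $[a-a']=[b'-b]$, and so
\[
Z|a+b-a'-b'|\leq2\Delta\:.
\]
On the other hand, $[a+b]=z$, whence $\|a+b\|\geq c_0$. Lemma \ref{lemenergy}(b) leaves $\lesssim\Delta X^3$ choices for $(a,b,a',b')$. These determine $z$, and there are $\lesssim D_k^2$ choices for $(u,v)$. The total is again $\lesssim\delta_k^{1/2+2\eta}X^3D^2$.

Comparing with (\ref{lower}), we find that
\[
\lambda^{k(1/2-2\eta)}\leq C\lambda^{3\eta}
\]
for all large $\lambda$, with $C$ independent of $\lambda$. This is impossible, since $k(1/2-2\eta)>1>3\eta$. Theorem \ref{thgeneral} is proved. \qed

\begin{remark}\label{remrange}
At a general precision $1/Z$, the peaks of (\ref{eqsum}) are mostly separated only if $Z^{2\eta}<X$. The four-term relations that they produce outnumber the accidental ones, which correspond to the first term in (\ref{accidental}), only if $Z^{1-2\eta}>X^{4\eta}$. These two requirements are compatible precisely when $d<3/2$. A different choice of $Z$ would therefore not enlarge the range.
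\end{remark}

\section{The role of the Euler product: Proof of Theorem \ref{thmain}}\label{proofmain}

Assume that two systems as in Theorem \ref{thmain} are dual of degree $1<d<3/2$. We show that both satisfy (\ref{NC}). The letters $h,m,n$ now denote generalized integers. Polynomial growth of $\zeta$, a smoothed Perron formula, and the monotonicity of $N$ give
\begin{equation}\label{powersaving}
N(x)=ax+O(x^{1-\varepsilon_0})
\end{equation}
for some $\varepsilon_0>0$, and likewise for the second system.

The main step is the following lemma. The idea is that a pair of close integers produces close pairs at all larger scales, by multiplication. The functional equation exchanges large and small scales, and so it leaves almost no room for new pairs.

\begin{lemma}\label{lemtwins}
Let $0<\theta\leq1/4$. There is $b>0$ such that, in each system, the number of coprime pairs $(m,n)$ with $x/2<m\leq x$ and $|m-n|\leq m^{-\theta}$ is $O(x^{1-b})$.
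\end{lemma}

\begin{proof}
Put $T=x^{1+\theta}$, fix $\beta$ with $1/(1+\theta)<\beta<1$, and let
\[
\ell(t)=\tfrac12\log(q|t|^d)\:,\qquad H=\beta\log T-\ell(T)\:,\qquad\dd M(t)=T^{-\beta}|t|^{\beta-1}e^{-|t|/T}\dd t\:.
\]
Then $H=(\beta-d/2)\log T+O(1)$ is positive for large $x$. Let $0<c<\min(1/40,\varepsilon_0/2)$ be a small constant, to be fixed later. Let $\Phi$ be the convolution of $\max(e^{c(H-|u|)},1)$ with a fixed smooth even probability density supported in $[-1,1]$. Then $\Phi$ is even, $\Phi(u)=1$ for $|u|\geq H+1$, and
\begin{equation}\label{Phi}
\Phi(u+v)\leq e^{c|v|}\Phi(u)\:,\qquad\Phi^{(j)}(u)\ll_jc\,\Phi(u)\quad(j\geq1)\:,
\end{equation}
with constants independent of $c$. With the odd function $g=-\Phi'$, define
\[
\Sigma(t)=\sum_{m,n}\frac{(m/n)^{it}}{\sqrt{mn}}\,g\left(\log\sqrt{mn}-\ell(t)\right),
\]
and define $\Sigma^*(t)$ in the same way for the second system. Both are real and even.

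\emph{Step 1: the functional equation.} With $c_{1/2}$ as in (\ref{stirling}), we claim that
\begin{equation}\label{symmetry}
\int_{-\infty}^\infty\left(\Sigma(t)+|c_{1/2}|^2\Sigma^*(t)\right)\dd M(t)=O(1)\:.
\end{equation}
For $|t|\leq T^{1/10}$ we use the trivial bound $O(T^ce^{\ell(t)+H}\log T)$ for both sums. This range contributes $O(T^{c+\beta/10-9d/20}\log T)=O(1)$.

Let $t>T^{1/10}$. The entire function $G(s)=\int g(u)e^{su}\dd u$ is odd, and $G(s)\ll_AT^{c+|\Re s|}(1+|s|)^{-A}$ for every $A$. We have
\[
\Sigma(t)=\frac1{2\pi i}\int_{(2)}G(s)F(s)\dd s\:,\qquad F(s)=e^{s\ell(t)}\zeta\left(\frac{1+s}2+it\right)\zeta\left(\frac{1+s}2-it\right),
\]
and a corresponding formula for $\Sigma^*$ with a function $F^*$. Move both integrals to $\Re s=0$. The poles at $s=1\pm2it$ and the parts with $|s|>t^\varepsilon$ contribute $O(1)$. Since $\phi'(t)=2\ell(t)$, formulas (\ref{FE}) and (\ref{stirling}) give
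\[
F(s)=|c_{1/2}|^2F^*(-s)\left(1+O(1/t)\right)
\]
on the remaining segment. As $G$ is odd, the main terms cancel in $\Sigma+|c_{1/2}|^2\Sigma^*$. The error is $O(T^ct^{d/2-1+\varepsilon})=O(1)$. This proves (\ref{symmetry}).

\emph{Step 2: positivity.} Extracting the greatest common divisor, we obtain
\begin{equation}\label{gcd}
\int\Sigma\dd M=\sum_{(m,n)=1}\frac{K(m,n)}{\sqrt{mn}}\:,\qquad K(m,n)=\int(m/n)^{it}\,\Psi\left(\log\sqrt{mn}-\ell(t)\right)\dd M(t)\:,
\end{equation}
where $\Psi(u)=\sum_hh^{-1}g(u+\log h)$. This function vanishes for $u>H+1$. Partial summation with (\ref{powersaving}) and (\ref{Phi}) gives
\begin{equation}\label{Psi}
\Psi(u)=a(\Phi(u)-1)+O(c\,\Phi(u))\:,\qquad\Psi'(u)=O(c\,\Phi(u))\:.
\end{equation}
Write
\[
v=T\log(m/n)\:,\qquad y=\max(1,|v|)\:,\qquad U=\log\sqrt{mn}-\ell(T/y)\:.
\]
The substitution $t=T\tau$ turns $K(m,n)$ into
\[
\int_{-\infty}^\infty e^{iv\tau}\left(\Psi(U)+B(\tau)\right)|\tau|^{\beta-1}e^{-|\tau|}\dd\tau\:,\qquad B(\tau)=\Psi\left(U-\tfrac d2\log|y\tau|\right)-\Psi(U)\:.
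\]
Because $0<\beta<1$, the coefficient of $\Psi(U)$ is positive:
\[
\int_{-\infty}^\infty e^{iv\tau}|\tau|^{\beta-1}e^{-|\tau|}\dd\tau=\frac{2\Gamma(\beta)\cos(\beta\arctan v)}{(1+v^2)^{\beta/2}}\asymp y^{-\beta}\:.
\]
Let $\beta'=(1-\beta)/2$ and suppose $c\leq\beta'/2$. By (\ref{Phi}) and (\ref{Psi}),
\[
|B(\tau)|+|\tau B'(\tau)|\ll c\,\Phi(U)\left(|y\tau|^{\beta'}+|y\tau|^{-\beta'}\right).
\]
Hence $B$ contributes $O(c\,\Phi(U)y^{-\beta})$. Indeed, we estimate trivially when $y=1$ or $|\tau|\leq1/y$, and otherwise integrate by parts once. All constants here are independent of $c$. We may therefore fix $c$ so small that
\begin{equation}\label{Kpositive}
K(m,n)\geq\left(C_1\Phi(U)-C_2\right)y^{-\beta}\:,\qquad C_1,C_2>0\:,
\end{equation}
in both systems.

\emph{Step 3: conclusion.} The integrand defining $K(m,n)$ vanishes unless $|t/T|^d\gg mn/T^{2\beta}$. Owing to the factor $e^{-|t|/T}$, the pairs with $mn>T^{2\beta+\varepsilon}$ contribute $O(1)$ to (\ref{gcd}). For the others,
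\begin{equation}\label{negative}
\sum_{mn\leq T^{2\beta+\varepsilon}}\frac{y^{-\beta}}{\sqrt{mn}}\ll T^{3\varepsilon}\:.
\end{equation}
To check this, note that $y\gg T$ when $m/n\notin[1/2,2]$, so these pairs give $O(T^\varepsilon)$. In the remaining pairs $m\ll T^{\beta+\varepsilon}$. For fixed $m$, group the $n$ according to the integer part $j$ of $|m-n|$. By (\ref{ramanujan}),
\[
\sum_ny^{-\beta}\ll T^\varepsilon\Big(1+\sum_{1\leq j\leq m}(jT/m)^{-\beta}\Big)\ll T^\varepsilon(1+mT^{-\beta})\ll T^{2\varepsilon}\:,
\]
and (\ref{negative}) follows.

Now insert (\ref{gcd}), (\ref{Kpositive}), and (\ref{negative}), for both systems, into (\ref{symmetry}). In each system,
\[
\sum_{(m,n)=1,\ mn\leq T^{2\beta}}\frac{\Phi(U)y^{-\beta}}{\sqrt{mn}}\ll T^{3\varepsilon}\:.
\]
The pairs in the statement of the lemma occur in this sum, with $y\ll1$ and $U=\log x-\ell(T)+O(1)$. This value of $U$ is positive, since $(1+\theta)d<2$. Hence $\Phi(U)\gg e^{c(H-U)}\gg(T^\beta/x)^c$. The number of these pairs is thus $O(xT^{3\varepsilon}(x/T^\beta)^c)$. As $\beta(1+\theta)>1$ and $\varepsilon$ is arbitrary, the lemma is proved.
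\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
It suffices to verify (\ref{NC}) for $\theta\leq1/4$. Call a quadruple $(m_1,m_2,m_3,m_4)$ of generalized integers a \emph{cluster} if its entries are not all equal and $|m_i-m_1|\leq m_1^{-\theta}$ for all $i$. The left-hand side of (\ref{NC}) counts the clusters with $m_1\leq x$. Call a cluster \emph{primitive} if its entries have no common prime factor. Every cluster is $h$ times a primitive one, for some generalized integer $h$.

We first show that
\begin{equation}\label{summable}
\sum_{\text{primitive clusters}}\frac1{m_1}<\infty\:.
\end{equation}
Let $E$ be the set of $m$ for which some $n$ coprime to $m$ satisfies $|m-n|\leq m^{-\theta}$. In a primitive cluster, the three numbers $m_1/(m_1,m_i)$, $i=2,3,4$, belong to $E$. Their product is divisible by $m_1$, because each prime factor of $m_1$ is missing from some $m_i$. So $m_1$ has a divisor in $E$ of size at least $m_1^{1/3}$. By Lemma \ref{lemtwins}, the number of such $m_1\in(Y,2Y]$ is
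\[
\ll\sum_{m\in E,\ m\geq Y^{1/3}}\frac Ym\ll Y^{1-b/3}\:.
\]
By (\ref{ramanujan}), each of them is the first entry of $O(Y^\varepsilon)$ clusters. This gives (\ref{summable}).

A primitive cluster has at most $N(x/m_1)\ll x/m_1$ multiples with first entry at most $x$. Moreover, two of its entries are different real numbers, since the generalized integers are distinct. Only finitely many of its multiples can therefore be clusters. By (\ref{summable}) and dominated convergence, the number of clusters with first entry at most $x$ is $o(x)$. Both systems are thus non-clustering, which contradicts Theorem \ref{thgeneral}.
\end{proof}

\begin{remark}
The distinctness of the generalized integers was used only in the last paragraph. We do not know whether this hypothesis, or (\ref{ramanujan}), can be removed from Theorem \ref{thmain}.
\end{remark}

\end{document}
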